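\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\Fbar{\overline{\F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\hcrit{h_{\mathrm{crit}}}

\begin{document}

\title[Relations among PCF parameters]{Relations among PCF parameters of quadratic polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of DeMarco and Mavraki that classifies the subvarieties of $\C^n$ with a Zariski dense set of points whose coordinates are postcritically finite (PCF) parameters for $z^2+c$. The proof also covers points of small height. It has two steps: an application of the pigeonhole principle, and a computation modulo $8$ with the centers of hyperbolic components. It uses neither equidistribution nor a rigidity theorem for the Mandelbrot set, and it does not assume the case of plane curves.
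\end{abstract}

\maketitle

\section{Introduction}

Consider the family $f_c(z)=z^2+c$, with $c\in\C$. A parameter $c$ is called {\bf special} when $f_c$ is postcritically finite (PCF), meaning that the orbit of $0$ is finite. It is called a {\bf center} when $0$ is periodic. A point of $\C^n$ is {\bf special} when all of its coordinates are. This article concerns the polynomial equations satisfied by special points.

The question was answered in two variables by Ghioca, Krieger, Nguyen, and Ye; see \cite{FG} for other families of polynomials.

\begin{theorem} \cite{GKNY} \label{curves}
The irreducible curves in $\C^2$ with infinitely many special points are the diagonal and the lines $\{c\}\times\C$ and $\C\times\{c\}$ with $c$ special.
\end{theorem}

DeMarco and Mavraki then settled it in every dimension. Call a nonempty subvariety of $\C^n$ {\bf special} if it can be defined by a (possibly empty) set of equations, each of the form $x_i=x_j$ or of the form $x_i=c$ with $c$ special.

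\begin{theorem} \cite[Theorem 1.2]{DM} \label{main}
For every $n\geq 2$, the irreducible subvarieties of $\C^n$ in which the special points are Zariski dense are exactly the special subvarieties.
\end{theorem}

The proof in \cite{DM} has three ingredients: the arithmetic equidistribution theorem of Yuan and Zhang \cite{YZ} (or that of Yuan \cite{Yuan}), the slicing of positive currents, and Luo's theorem \cite{Luo} that the boundary of the Mandelbrot set has no nontrivial local conformal symmetry. We give a proof that needs none of these, and in which Theorem \ref{curves} is just the case $n=2$. Its only inputs from dynamics are the basic properties of canonical heights and the textbook facts about the Mandelbrot set listed in \S\ref{background}.

It is enough to treat a hypersurface $\{H=0\}$, where $H$ has integer coefficients and involves every variable. We first show that if all but one of the coordinates of a sufficiently general zero of $H$ are centers, then so is the remaining one. This comes from an auxiliary polynomial supplied by the pigeonhole principle. We then work $2$-adically. Each element of $\Fbar_2$ is the reduction of exactly one center, and each center $c$ satisfies
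$$c\equiv-\tau^4+4(\tau^5+\tau^6) \pmod 8$$
for some $\tau$ that is integral and unramified at $2$. Substituting this in $H$ and differentiating forces $H=\pm(x_1-x_2)$.

Several of the ideas have precedents. The first step is a counterpart, in parameter space, of the height coincidence theorem for split maps of Mavraki, Schmidt, and Wilms \cite{MSW}, which is proved with equidistribution and arithmetic intersection theory; see also \cite{GNY}. Auxiliary polynomials are a classical tool in the study of small points \cite{BZ, DP}, and such methods were applied to dynamical heights in \cite{MY}. Bases of polynomials made from products of iterates were used by Baker \cite{Baker} and Looper \cite{Looper}. In the second step, the separability modulo $2$ of the equations for the centers is Gleason's observation; see \cite{DH, Epstein, BFKP}. Differentiating a lift of Frobenius modulo $p^2$ is a device from Raynaud's proof of the Manin--Mumford conjecture \cite{Raynaud}; compare \cite{Buium} and, in dynamics, \cite{Xie}. The reduction to hypersurfaces is essentially that of \cite{DM, GNY}. As far as we know, the counting argument in Proposition \ref{pigeonhole} and the use of the congruence modulo $8$ are new.

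\bigskip\noindent{\bf Outline.} Section \ref{proof} begins with a stronger statement about small points. After the background in \S\ref{background}, the two steps are carried out in \S\ref{step one} and \S\ref{step two}. The passage to arbitrary subvarieties is in \S\ref{conclusion}.

\bigskip
\section{Proof of Theorem \ref{main}} \label{proof}

Put $P_m(c)=f_c^m(0)$. For $m\geq1$, this is a monic polynomial in $\Z[c]$ of degree $2^{m-1}$, and the centers are the roots of these polynomials. With $h$ the absolute logarithmic Weil height, the critical height of $p=(p_1,\ldots,p_n)\in\Qbar^n$ is
$$\hcrit(p)=\sum_{i=1}^n\hat h_{f_{p_i}}(0), \qquad\text{where}\quad \hat h_{f_c}(0)=\lim_{m\to\infty}2^{-m}h(P_m(c)).$$
It vanishes if and only if $p$ is special \cite{CS}. We prove the following.

\begin{theorem} \label{small}
Let $X\subset\C^n$ be an irreducible subvariety. Suppose that, for every $\varepsilon>0$, the points $p\in X\cap\Qbar^n$ with $\hcrit(p)<\varepsilon$ are Zariski dense in $X$. Then $X$ is special.
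\end{theorem}

There are infinitely many special parameters, so special points are Zariski dense in every special subvariety. Hence Theorem \ref{small} implies Theorem \ref{main}. Its hypothesis also holds when $X$ contains a generic sequence with $\hcrit\to0$, so it gives \cite[Theorem 2.1]{DM} as well.

Call a nonconstant irreducible polynomial $H\in\Z[x_1,\ldots,x_n]$ {\bf admissible} if, for every $F\in\Z[x_1,\ldots,x_n]$ not divisible by $H$ and every $\varepsilon>0$, there is a point $p\in\Qbar^n$ with
$$H(p)=0,\qquad F(p)\neq0,\qquad \hcrit(p)<\varepsilon.$$
We write $H_i=\partial H/\partial x_i$. The essential case of Theorem \ref{small} is this one.

\begin{prop} \label{hypersurface}
If $n\geq2$ and $H$ is admissible and involves each of $x_1,\ldots,x_n$, then $n=2$ and $H=\pm(x_1-x_2)$.
\end{prop}

\subsection{Background} \label{background}
The Mandelbrot set is
$$\cM=\{c\in\C: |P_m(c)|\leq2\text{ for all }m\}.$$
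We use three classical facts; see \cite{DH} or \cite[Chapter VIII]{CG}.

\begin{enumerate}
\item[(M1)] The function $G(c)=\lim_m2^{-m}\log^+|P_m(c)|$ is continuous on $\C$, its zero set is $\cM$, and $G(c)=\frac12\log^+|c|+O(1)$.
\item[(M2)] Every center has a neighborhood that lies in $\cM$ and contains no other special parameter.
\item[(M3)] Every special parameter that is not a center is a limit of centers.
\end{enumerate}
Fact (M2) holds because an attracting cycle persists under perturbation, and an attracting cycle of a PCF map contains a critical point. Fact (M3) holds because Misiurewicz parameters lie in $\partial\cM$, and centers accumulate at every point of $\partial\cM$.

At a finite place $v$, we have $\log^+|P_m(c)|_v=2^{m-1}\log^+|c|_v$. So for $c$ in a number field $L$,
\begin{equation} \label{local heights}
[L:\Q]\,\hat h_{f_c}(0)=\sum_{\sigma:L\to\C}G(\sigma c)+\frac12\sum_{v\nmid\infty}[L_v:\Q_v]\log^+|c|_v.
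\end{equation}

Finally, for an integer $i\geq0$ with binary expansion $i=\sum_{m\in I}2^{m-1}$, put $e_i=\prod_{m\in I}P_m$. Then $e_i\in\Z[c]$ is monic of degree $i$, and
\begin{equation} \label{basis}
|e_i|\leq2^{|I|}\leq i+1\quad\text{on }\cM.
\end{equation}

\subsection{The pigeonhole principle} \label{step one}
In this subsection $n\geq 2$, the polynomial $H$ is admissible, and
$$K=\{p\in\cM^n:H(p)=0\}.$$
Admissibility is used only through the following consequence of the product formula.

\begin{lemma} \label{separation}
If $F\in\Z[x_1,\ldots,x_n]$ is not divisible by $H$, then $|F|\geq1$ at some point of $K$.
\end{lemma}

\begin{proof}
Suppose not, and put $g(x)=\sum_iG(x_i)$. By (M1), the sets $\{H=0,\ g\leq\delta,\ \log|F|\geq-\delta\}$ are compact and decrease to the empty set as $\delta\to0$. So one of them is empty; fix that $\delta>0$. Since $\log|F|=O(1+g)$ from above on $\C^n$, there is a constant $C$ with
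$$\log|F|\leq-\delta+Cg\quad\text{on }\{H=0\}.$$
Let $p\in\Qbar^n$ satisfy $H(p)=0$ and $F(p)\neq0$. The inequality above applies to every conjugate of $p$, and at each finite place $\log|F(p)|_v\leq(\deg F)\sum_i\log^+|p_i|_v$. The product formula and \eqref{local heights} give $0\leq-\delta+C'\hcrit(p)$, with $C'$ independent of $p$. This contradicts admissibility.
\end{proof}

\begin{prop} \label{pigeonhole}
Suppose that $H(p)=0$, that $H_j(p)\neq0$, and that $p_i$ is a center for every $i\neq j$. Then $p_j$ is special.
\end{prop}

\begin{proof}
We may take $j=n$. Put $d=n-1$, name the variables $(x,y)=(x_1,\ldots,x_d,y)$, and write $p=(\xi,\eta)$. The polynomial $H(\xi,y)$ is nonzero, so $\eta$ is algebraic. Let $D=\deg H$, let $m$ be large, and put
$$N=2^{m-1},\qquad k=\lceil N/m\rceil.$$
Implied constants will be independent of $m$. We will find a small polynomial relation between $x$ and $P_m(y)$ on $\{H=0\}$ that vanishes to order less than $k$ at $x=\xi$, and deduce that $h(P_m(\eta))=o(N)$.

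\smallskip
{\em Two linear maps.} Let $\Lambda\subset\Z[x,T]$ be the group of polynomials of degree less than $(D+1)N$ in each $x_i$ and at most $D$ in $T$. It has a basis of $O(N^d)$ elements of the form $e_{i_1}(x_1)\cdots e_{i_d}(x_d)\,T^\ell$. Let $S$ be the sum of their sup norms on
$$\Omega=\cM^d\times\{|T|\leq2\}.$$
By \eqref{basis}, $\log S=O(m)$. Each $F\in\Lambda$ has a Taylor expansion
$$F=\sum_\alpha F_\alpha(T)\,(x-\xi)^\alpha,\qquad F_\alpha\in\Z[\xi][T].$$
Define additive maps on $\Lambda$ by
$$\rho(F)=F(x,P_m(y))\bmod H,\qquad J(F)=(F_\alpha)_{|\alpha|<k}.$$
Let $s=O(N^d)$ be the rank of $\rho(\Lambda)$, and let $\kappa\geq(k/d)^d$ be the number of $\alpha$ with $|\alpha|<k$. Thus $s/\kappa=O(m^d)$.

We claim that the image of $(\rho,J)$ has rank at least $s+\kappa$. Consider the resultant
$$R(x,T)=\operatorname{Res}_y\bigl(P_m(y)-T,\,H(x,y)\bigr)=\prod_{y:\,P_m(y)=T}H(x,y)\ \in\ \Z[x,T].$$
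It has degree at most $DN$ in $x$ and at most $D$ in $T$, and $H$ divides $R(x,P_m(y))$. So the $\kappa$ polynomials $x^\alpha R$ with $|\alpha|<k$ lie in $\Lambda$ and in the kernel of $\rho$. Moreover $R(\xi,T)\neq0$, because $H(\xi,y)\neq0$. A nonzero polynomial $u(x)$ of degree less than $k$ vanishes to order less than $k$ at $\xi$, so $J(uR)\neq0$. The elements $J(x^\alpha R)$ are therefore linearly independent, which proves the claim.

\smallskip
{\em Counting.} Choose $s+\kappa$ elements of our basis whose images under $(\rho,J)$ are linearly independent. Put $Q=\lfloor(3S)^{s/\kappa}\rfloor+1$, and form their $Q^{s+\kappa}$ linear combinations with coefficients in $\{0,\ldots,Q-1\}$.

If $(x,y)\in K$, then $(x,P_m(y))\in\Omega$. So the images of these combinations under $\rho$ are functions on $K$ of sup norm at most $QS$. They lie in a real vector space of dimension at most $s$, and distinct images are at distance at least $1$ by Lemma \ref{separation}. Comparing volumes of balls, the number of distinct images is at most
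$$(2QS+1)^s\leq(3QS)^s<Q^{s+\kappa}.$$
Hence two of the combinations have the same image under $\rho$. Their difference $F$ satisfies
$$\rho(F)=0,\qquad J(F)\neq0,\qquad |F|\leq QS\text{ on }\Omega,$$
and we have $\log(QS)=O(m^{d+1})$.

\smallskip
{\em Specializing.} Take $\alpha$ with $F_\alpha\neq0$ and $|\alpha|$ minimal, so that $|\alpha|<k$. As $H_n(p)\neq0$, there is a holomorphic solution $y(x)$ of $H=0$ with $y(\xi)=\eta$. The function $F(x,P_m(y(x)))$ vanishes identically. By minimality, its coefficient of $(x-\xi)^\alpha$ is $F_\alpha(P_m(\eta))$. Thus $P_m(\eta)$ is a root of $F_\alpha$.

The conjugates of a center are centers. By (M2), there is an $r\in(0,1)$, independent of $m$, such that $\cM^d$ contains the closed polydisk of radius $r$ about each conjugate of $\xi$. The coefficients of $F_\alpha$ are algebraic integers, and their conjugates are Taylor coefficients of $F$ at the points $(\xi',0)$ with $\xi'$ conjugate to $\xi$. By Cauchy's estimates, these have modulus at most $QSr^{-k}$. The height of a root of a nonzero polynomial exceeds the projective height of its coefficients by at most $\log2$, so
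$$h(P_m(\eta))\leq\log(2QSr^{-k})=O\bigl(m^{d+1}+2^m/m\bigr).$$
Dividing by $2^m$ and letting $m\to\infty$ gives $\hat h_{f_\eta}(0)=0$.
\end{proof}

\begin{cor} \label{centers}
Suppose that $H$ involves every variable. For each $j$, there is a polynomial $\Delta_j\in\Z[x_i:i\neq j]$, nonzero modulo $2$, with the following property. If $H(p)=0$, $\Delta_j(p)\neq0$, and $p_i$ is a center for every $i\neq j$, then $H_j(p)\neq0$ and $p_j$ is a center.
\end{cor}

\begin{proof}
We may take $j=n$. The irreducible polynomial $H$ does not divide $H_1\cdots H_n$, so their resultant with respect to $x_n$ is nonzero. Let $\Delta_n$ be this resultant divided by its content. At a point $p$ as in the statement, no $H_i$ vanishes, and $p_n$ is special by Proposition \ref{pigeonhole}.

Suppose that $p_n$ is not a center. By (M3), there are centers $c_\nu\to p_n$. Since $H_1(p)$ and $H_n(p)$ are nonzero, there is an injective holomorphic function $\varphi$ near $p_n$ with $\varphi(p_n)=p_1$ and
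$$H(\varphi(t),p_2,\ldots,p_{n-1},t)=0.$$
By Proposition \ref{pigeonhole} with $j=1$, the parameter $\varphi(c_\nu)$ is special for all large $\nu$. These parameters converge to the center $p_1$ and differ from it, contradicting (M2).
\end{proof}

\subsection{Centers modulo 8} \label{step two}
Fix an embedding $\Qbar\subset\Qbar_2$. Let $\cO$ be the ring of integers of the maximal unramified extension of $\Q_2$, so that $\cO/2\cO=\Fbar_2$. A bar denotes reduction modulo $2$, and an element of $2\cO$ is called even.

\begin{lemma} \label{two-adic}
The centers lie in $\cO$, and reduction is a bijection from the set of centers to $\Fbar_2$. For each center $c$, there is a $\tau\in\cO$ with
\begin{equation} \label{mod 8}
c\equiv-\tau^4+4(\tau^5+\tau^6)\pmod8.
\end{equation}
\end{lemma}

\begin{proof}
By induction, $\overline{P}_m=c+c^2+c^4+\cdots+c^{2^{m-1}}$, which has derivative $1$. By Hensel's lemma, the roots of $P_m$ lie in $\cO$ and reduce bijectively to the roots of $\overline{P}_m$. Any two centers are roots of a common $P_m$, which gives injectivity. Every element of $\F_{2^\ell}$ is a root of $\overline{P}_{2\ell}$, which gives surjectivity.

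If $c$ is a center, the critical cycle lies in $\cO$ and contains points $u$ and $v$ with $f_c(v)=u$ and $f_c(u)=0$. That is, $c=-u^2$ and $v^2=u^2+u$. Put $\tau=v-u$. Then $\tau^2+2\tau u=u$, so
$$u=\frac{\tau^2}{1-2\tau}\equiv\tau^2+2\tau^3\pmod4.$$
Squaring gives \eqref{mod 8}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hypersurface}]
Let $Z$ be the set of zeros of $H$ whose coordinates are all centers. By Corollary \ref{centers}, $Z$ projects to a Zariski dense subset of $\C^{n-1}$. Being irreducible and nonconstant, $H$ is nonzero modulo $2$. Let $V\subset\Fbar_2^{\,n}$ be the zero set of $\overline H$. It contains the reduction $\overline Z$ of $Z$.

\smallskip
{\em The reduction of $H$.} Let $\Gamma$ be an irreducible component of $V$, and suppose that its equation involves $x_j$; say $j=n$. Then $\Gamma$ projects dominantly to the first $n-1$ coordinates. So for $q=(q',q_n)$ in a dense open subset of $\Gamma$, we have $\overline\Delta_n(q')\neq0$, and the polynomial $\overline H(q',y)$ is nonzero. Lift $q'$ to a tuple of centers $\xi$. By Corollary \ref{centers},
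$$H(\xi,y)=b\prod_\ell(y-\eta_\ell)$$
with $b\in\cO$ and distinct centers $\eta_\ell$. Here $\bar b\neq0$, and the $\bar\eta_\ell$ are distinct by Lemma \ref{two-adic}. Hence $q_n$ is one of the $\bar\eta_\ell$ and is a simple root of $\overline H(q',y)$. This shows that $q\in\overline Z$, and that
\begin{equation} \label{separable}
\overline H_j\not\equiv0\text{ on }\Gamma\quad\text{whenever the equation of $\Gamma$ involves $x_j$}.
\end{equation}
In particular, $\overline Z$ is Zariski dense in $V$ and $\overline H$ is squarefree. By the Nullstellensatz,
\begin{equation} \label{null}
\text{if $F\in\Z[x_1,\ldots,x_n]$ is even at every point of $Z$, then $F\in(H,2)$.}
\end{equation}

\smallskip
{\em Two identities.} Write $x=(x_1,\ldots,x_n)$, and take powers of tuples coordinatewise. For each $p\in Z$, choose $\tau\in\cO^n$ by applying \eqref{mod 8} to each coordinate. For any $F\in\Z[x]$, we have $F(\pm\tau^2)\equiv F(\tau)^2$ and $F(p)\equiv F(-\tau^4)\equiv F(\tau)^4$ modulo $2$. So if one of these values is even, they all are; this applies to $F=H$. Taylor's formula gives
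\begin{equation} \label{taylor}
0=H(p)\equiv H(-\tau^4)+4\sum_iH_i(\tau)^4(\tau_i^5+\tau_i^6)\pmod8.
\end{equation}

Write $H(-x^2)=H(x)^2+2E(x)$ with $E\in\Z[x]$, and evaluate at $x=\tau^2$. Both $H(-\tau^4)$ and $H(\tau^2)^2$ are divisible by $4$, so $E(\tau^2)$ is even. Thus $E$ is even on $Z$. By \eqref{null}, $E=AH+2B$ for some $A,B\in\Z[x]$, and so
\begin{equation} \label{first}
H(-x^2)=H(x)\bigl(H(x)+2A(x)\bigr)+4B(x).
\end{equation}
Taking $x=\tau$ in \eqref{first} shows that $4$ divides $H(-\tau^2)$. Taking $x=-\tau^2$ then gives $H(-\tau^4)\equiv4B(\tau)^2\pmod8$. We insert this in \eqref{taylor}, divide by $4$, and apply \eqref{null} again to find $U\in\Z[x]$ with
\begin{equation} \label{second}
B^2+\sum_iH_i^4\,(x_i^5+x_i^6)\equiv UH\pmod2.
\end{equation}

\smallskip
{\em Differentiating.} Differentiate \eqref{first} with respect to $x_i$, divide by $2$, and reduce modulo $2$. Differentiate \eqref{second} as well, noting that squares have derivative zero modulo $2$. We obtain, as functions on $V$,
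$$x_iH_i^2=AH_i\qquad\text{and}\qquad x_i^4H_i^4=UH_i.$$

Let $\Gamma$ be a component of $V$ whose equation involves two different variables $x_i$ and $x_j$. Then $x_i$ is a nonzero element of the function field of $\Gamma$, and so is $H_i$ by \eqref{separable}. In this field, therefore,
$$A=x_iH_i\neq0\qquad\text{and}\qquad U=x_i^4H_i^3=x_iA^3.$$
The same holds for $j$, so $x_i=U/A^3=x_j$ on $\Gamma$. On a component whose equation involves only one variable, that variable is constant.

Since a center is determined by its reduction, $Z$ is covered by finitely many hyperplanes of the form $\{x_i=x_j\}$ or $\{x_i=c\}$, with $c$ a center. The Zariski closure of $Z$ in $\C^n$ has dimension $n-1$, so $H$ vanishes on one of these hyperplanes. If it were $\{x_i=c\}$, the minimal polynomial of $c$, in the variable $x_i$, would divide $H$. This is impossible, as $H$ is irreducible and involves at least two variables. Hence some $x_i-x_j$ divides $H$, and the proposition follows.
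\end{proof}

\begin{remark}
Modulo $4$, the congruence \eqref{mod 8} says only that $-c$ is a fourth power. Roots of unity of odd order have this property too, and they satisfy many relations, such as $x_1x_2=x_3$. It is the term $4\tau^5$ that excludes such relations among centers.
\end{remark}

\subsection{Proof of Theorem \ref{small}} \label{conclusion}
The variety $X$ is the Zariski closure of a set of algebraic points, so it is defined over $\Qbar$. Let $d=\dim X$, and order the coordinates so that $x_1,\ldots,x_d$ are algebraically independent on $X$.

Fix $j>d$. The polynomials in $\Z[x_1,\ldots,x_d,x_j]$ that vanish on $X$ are the multiples of a single irreducible polynomial $H$, and $H$ involves $x_j$. Regard $H$ as a polynomial in just those variables that it involves. An integer polynomial in these variables that is not divisible by $H$ does not vanish on $X$, so it is nonzero at points of $X$ with arbitrarily small $\hcrit$. Forgetting coordinates does not increase $\hcrit$. Hence $H$ is admissible.

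If $H$ involves only $x_j$, then $x_j$ is constant on $X$. The constant has critical height less than every $\varepsilon>0$, so it is special. Otherwise, Proposition \ref{hypersurface} shows that $x_j=x_i$ on $X$ for some $i\leq d$. These equations, one for each $j>d$, define a special subvariety that contains $X$ and is irreducible of dimension $d$. It is therefore equal to $X$. This proves Theorem \ref{small}, and with it Theorem \ref{main}. \qed

\bigskip
\end{document}
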